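\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\UD}{\operatorname{UD}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mn}{\operatorname{M}_n}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sqf}{\operatorname{sqf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}
\title[Leading coefficients and characteristic polynomials]
{Leading coefficients and characteristic polynomials in fields and
division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Youssin showed that certain systems of equations in the
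coefficients of characteristic polynomials have only the trivial solution in
the universal division algebra and in a product of generic symbol algebras.
We give a short proof that uses only linear algebra: both algebras are
written in a basis of matrices that commute up to scalars, and a solution is
replaced by its leading coefficient. The same device proves their theorem on
the general field extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a field extension of degree $n$ of a field $F$, or a central simple
$F$-algebra of degree $n$. Write the (reduced) characteristic polynomial of
$x \in A$ as
\[ \lambda^n + \sigma^{(1)}(x)\lambda^{n-1} + \dots + \sigma^{(n)}(x) \, . \]
The same notation will be used for $n \times n$-matrices. Thus $\sigma^{(i)}$
is defined for $1 \le i \le n$ and is homogeneous of degree $i$.
It is an old problem to decide which of these coefficients can vanish at a
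nonzero $x$.

\begin{example}
(Hermite, Joubert; see Kraft~\cite{kraft}) In characteristic $0$, field
extensions of degrees $5$ and $6$ always have a generator on which
$\sigma^{(1)}$ and $\sigma^{(3)}$ vanish.
\end{example}

\begin{example}
(Reichstein~\cite{reichstein}) The corresponding statement is false in degrees
$3^a$ and $3^a + 3^b$, where $a > b \ge 0$. The same paper contains
negative results of this kind for division algebras.
\end{example}

Reichstein and Youssin~\cite{ry} found much more general negative results
by means of equivariant birational geometry. The purpose of this note is to
prove their main results by an elementary argument.

\subsection*{Notational conventions}
Fix a ground field $k$. Let $n = p_1 \cdots p_s$ be the factorization of $n$
into primes, listed with multiplicity, and let $\sqf(n)$ be the product of the
distinct primes among them.

If $k$ contains a primitive $p_l$th root of unity $\zeta_l$ for every $l$, put
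\[ D_n = (z_1, w_1)_{p_1} \otimes_K \dots \otimes_K (z_s, w_s)_{p_s} \, , \]
where $K = k(z_1, w_1, \dots, z_s, w_s)$ is a rational function field in $2s$
variables. This central simple $K$-algebra of degree $n$ has generators
$\xi_1, \eta_1, \dots, \xi_s, \eta_s$ and defining relations
\begin{equation} \label{e.symbol}
\xi_l^{p_l} = z_l \, , \quad \eta_l^{p_l} = w_l \, , \quad
\eta_l \xi_l = \zeta_l \xi_l \eta_l \, ,
\end{equation}
together with the rule that generators with different subscripts commute.

Two $n \times n$-matrices are \emph{generic} if their $2n^2$ entries are
algebraically independent over $k$. The division algebra they generate over
$k$ is the \emph{universal division algebra} $\UD(n)$. It has degree $n$, and
its center consists of scalar matrices; see~\cite[Section 3.2]{rowen}.

The \emph{general field extension} $L_n/K_n$ is given by
$K_n = k(a_1, \dots, a_n)$ and $L_n = K_n(\theta)$, where $a_1, \dots, a_n$
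are independent variables and $\theta$ is a root of
$T^n + a_1 T^{n-1} + \dots + a_n$.

\subsection*{Main results}
A solution of a system of equations is called nontrivial if at least one of
its components is nonzero.

\begin{thm}[{\cite[Theorem 1.5]{ry}}] \label{thm.div}
Let $D$ be $D_n$ or $\UD(n)$, where $\Char(k) \nmid n!$. If $\sqf(n)$ divides
both $i$ and $m$, then for every $j$ the system
\begin{equation} \label{e.main}
\left\{ \begin{array}{l}
\sigma^{(i)}(x_1) = \dots = \sigma^{(i)}(x_m) \\
\sigma^{(j)}(x_1 \cdots x_m) = 0
\end{array} \right.
\end{equation}
has only the trivial solution in $D$.
\end{thm}

\begin{cor} \label{cor}
Let $D$ and $k$ be as in Theorem~\ref{thm.div}.

\smallskip
(a) If $\sqf(n) \mid i$, then $\sigma^{(i)}$ has no zeros in $D - \{0\}$.

\smallskip
(b) Every element of $D$ of reduced norm $1$ has nonzero reduced trace.
\end{cor}

Indeed, let $m = 2\sqf(n)$. For (a), apply the theorem to $(x, 0, \dots, 0)$.
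For (b), apply it to $(x, 1, \dots, 1)$ with $i = n$ and $j = 1$. \qed

\begin{thm}[{\cite[Theorem 1.7]{ry}}] \label{thm.field}
Let $n_1, n_2, m_1, m_2$ be positive integers and $n = n_1 + n_2$. Assume that

\smallskip
(i) in $k$ we have $n_1 n_2 \ne 0$ and $(-n_2/n_1)^{m_2 - m_1} \ne 1$, and

\smallskip
(ii) each of $\sqf(n_1)$, $\sqf(n_2)$ divides at least one of $m_1$, $m_2$.

\smallskip \noindent
Then $y = 0$ is the only element of $L_n$ with
$\tr(y^{m_1}) = \tr(y^{m_2}) = 0$.
\end{thm}

The only earlier proof of Theorem~\ref{thm.div} known to us is the one
in~\cite{ry}. It identifies $D$ with the algebra of $\PGL_n$-equivariant
rational maps from a variety $X$ to $\Mn$. For $\UD(n)$ this identification
is a theorem of Procesi; for $D_n$ the variety $X$ is constructed as a
homogeneous fiber space. The Going Down Theorem (see the appendix
to~\cite{ry1}, by Koll\'ar and Szab\'o) then produces a fixed point of a
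finite abelian group on the projective variety defined by~\eqref{e.main},
and a matrix computation rules out such a point.

We keep the matrix computation and dispense with all the steps before it.
After a linear change of variables in the generic matrices, $\UD(n)$ and $D_n$
lie in one explicit algebra of matrices, where the leading coefficient of
a solution visibly consists of multiples of a single matrix. In particular,
we need neither a specialization argument to pass from $D_n$ to $\UD(n)$,
nor the structure theory of valued division algebras.
Theorem~\ref{thm.div} is proved in
Sections~\ref{sect.lc}--\ref{sect.div}, and Theorem~\ref{thm.field} in
Section~\ref{sect.field}.

\subsection*{Acknowledgements}
The finite groups used below, formula~\eqref{e.charpoly}, and the
computations that end both proofs come from~\cite[Lemmas 3.3, 4.3 and
5.1]{ry}. The matrix model of $D_n$ is implicit in~\cite[Lemma 4.2]{ry}.
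We prove what we need of them.
Leading terms have been a standard tool for algebras like $D_n$ at least since
Amitsur~\cite{amitsur}; see~\cite{tw}. Barry~\cite{barry} applies them to
power-central elements and Chapman~\cite{chapman}, closer to our subject, to
trace conditions in products of generic symbols. Our ring $R$ is a case of the
ring of graded generic matrices studied by Aljadeff, Haile and
Natapov~\cite[Section 3]{ahn}. For elements of $L_n$ as covariants
see~\cite{kraft}, and for initial forms of covariants
see~\cite[Section 2]{kls}. Finally, for a diagonal linear action, taking the
leading coefficient may be viewed as an explicit form of the
Koll\'ar--Szab\'o argument.

\section{Leading coefficients}
\label{sect.lc}

Let $W$ be a finite-dimensional $k$-vector space and $t = (t_1, \dots, t_N)$
be independent variables. Order the monomials
$t^\alpha = t_1^{\alpha_1} \cdots t_N^{\alpha_N}$ lexicographically. If
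$f = \sum_\alpha v_\alpha t^\alpha$ is a nonzero polynomial with coefficients
$v_\alpha \in W$, its \emph{leading coefficient} $\lc(f)$ is the nonzero
$v_\alpha$ with the largest $\alpha$.

\begin{lem} \label{lem.lc}
Let $\Phi$ be a homogeneous polynomial on $W$. If $\Phi(f) = 0$ in $k[t]$, then
$\Phi(\lc(f)) = 0$.
\end{lem}

\begin{proof}
Let $\lc(f) = v_\alpha$ and $d = \deg \Phi$. A sum of $d$ exponents, each
at most $\alpha$, equals $d\alpha$ only when all of them equal $\alpha$.
Hence $\Phi(v_\alpha)$ is the coefficient of $t^{d\alpha}$ in $\Phi(f)$.
\end{proof}

\section{A group of matrices}
\label{sect.group}

Each of $D_n$, $\UD(n)$ and $L_n$ embeds in its counterpart over the algebraic
closure of $k$, and these embeddings preserve characteristic polynomials. We
therefore take $k$ to be algebraically closed from now on. In this section and
the next, $\Char(k) \nmid n!$ and $e = \sqf(n)$.

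Write $k^n = k^{p_1} \otimes \dots \otimes k^{p_s}$, and index the standard
basis $\epsilon_a$ of the $l$th factor by $a \in \bbZ/p_l\bbZ$. Let
$P_l, Q_l \in \GL_n(k)$ act on this factor by
$P_l \epsilon_a = \epsilon_{a+1}$ and $Q_l \epsilon_a = \zeta_l^a \epsilon_a$,
and trivially on the others. Then
\begin{equation} \label{e.PQ}
P_l^{p_l} = Q_l^{p_l} = 1 \, , \quad Q_l P_l = \zeta_l P_l Q_l \, ,
\end{equation}
and matrices with different subscripts commute. Let $G$ be the group generated
by the $P_l$, the $Q_l$ and the nonzero scalars. By~\eqref{e.PQ}, $G/k^*$ is
a finite abelian group, and $g^e$ is a scalar for every $g \in G$.

On $k^{p_l}$ the powers of $Q_l$ span the diagonal matrices, and multiplying
these by powers of $P_l$ gives every matrix unit. So the $n^2$ elements
\begin{equation} \label{e.basis}
P_1^{a_1} Q_1^{b_1} \cdots P_s^{a_s} Q_s^{b_s} \, , \quad
0 \le a_l, b_l < p_l \, ,
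\end{equation}
of $G$ form a basis of $\Mn(k)$.

\begin{lem} \label{lem.G}
Let $g \in G$ and $1 \le i \le n$. Then $\sigma^{(i)}(g) \ne 0$ if and only if
$g^i$ is a scalar.
\end{lem}

\begin{proof}
The rule $hgh^{-1} = \chi(h) g$ defines a character
$\chi \colon G/k^* \to k^*$. Its image is cyclic, say of order $c$. Since $G$
spans $\Mn(k)$, a power $g^r$ is a scalar exactly when it commutes with $G$,
that is, when $c \mid r$. In particular $g^c = \gamma \in k^*$, so the
eigenvalues of $g$ are among the $c$ roots of $\lambda^c - \gamma$. As $g$ is
conjugate to $\omega g$ whenever $\omega^c = 1$, these roots all occur with the
same multiplicity. Thus
\begin{equation} \label{e.charpoly}
\det(\lambda - g) = (\lambda^c - \gamma)^{n/c} \, .
\end{equation}
Hence $\sigma^{(i)}(g) = 0$ if $c \nmid i$. If $c \mid i$, then
$\sigma^{(i)}(g) = \binom{n/c}{i/c} (-\gamma)^{i/c}$, which is nonzero because
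$\Char(k) \nmid n!$.
\end{proof}

\section{Proof of Theorem~\ref{thm.div}}
\label{sect.div}

\subsection*{The algebra $\Delta$}
Put $N = 2n^2$, and let $g_1, \dots, g_{n^2}$ and $g_{n^2+1}, \dots, g_N$ be
two copies of the basis~\eqref{e.basis}, numbered so that $g_{2l-1} = P_l$ and
$g_{2l} = Q_l$ for $l \le s$. Let $R$ be the $k$-subalgebra of $\Mn(k[t])$
generated by $t_1 g_1, \dots, t_N g_N$. Since the $g_\nu$ commute up to
scalars, $R$ consists of the finite sums
\begin{equation} \label{e.R}
\sum_\alpha b_\alpha \, g^\alpha t^\alpha \, , \quad \text{where }
b_\alpha \in k \text{ and }
g^\alpha = g_1^{\alpha_1} \cdots g_N^{\alpha_N} \in G \, .
\end{equation}
In other words, each monomial determines its matrix coefficient up to a scalar.
As every $g_\nu^e$ is a nonzero scalar, $R$ contains
$C = k[t_1^e, \dots, t_N^e]$. Set
\[ \Delta = \{ x/q \mid x \in R, \ 0 \ne q \in C \} \subset \Mn(k(t)) \, . \]

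\begin{lem} \label{lem.embed}
Both $\UD(n)$ and $D_n$ embed in $\Delta$, in such a way that reduced
characteristic polynomials become characteristic polynomials of matrices.
\end{lem}

\begin{proof}
By~\eqref{e.R}, the leading coefficient of a nonzero element of $R$ is
invertible, so $R$ and $\Delta$ have no zero divisors. Over the fraction field
of $C$, the algebra $\Delta$ is spanned by the finitely many
$g^\alpha t^\alpha$ with all $\alpha_\nu < e$. Hence $\Delta$ is a division
algebra.

The entries of the two elements
\[ \sum_{\nu \le n^2} t_\nu g_\nu \qquad \text{and} \qquad
   \sum_{\nu > n^2} t_\nu g_\nu \]
of $R$ are $2n^2$ linearly independent linear forms in $t$,
because~\eqref{e.basis} is a basis. So these two matrices are generic, and
$\UD(n) \subset \Delta$.

By~\eqref{e.PQ}, the elements $\xi_l = t_{2l-1} P_l$ and $\eta_l = t_{2l} Q_l$
of $R$ satisfy the relations~\eqref{e.symbol} of $D_n$, with the algebraically
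independent scalars $z_l = t_{2l-1}^{p_l}$ and $w_l = t_{2l}^{p_l}$. This
gives a homomorphism $D_n \to \Delta$, which is injective as $D_n$ is simple.

In either case the center $Z$ of $D$ consists of scalar matrices. The resulting
map $D \otimes_Z k(t) \to \Mn(k(t))$ between central simple algebras of degree
$n$ is an isomorphism, and the last assertion follows.
\end{proof}

\subsection*{Conclusion of the proof}
Suppose $x = (x_1, \dots, x_m) \in \Delta^m$ is a nontrivial solution
of~\eqref{e.main}. The equations are homogeneous, so we can clear denominators
and take $x \in R^m$. Regard $x$ as a single polynomial with coefficients in
$W = \Mn(k)^m$. By~\eqref{e.R},
\[ \lc(x) = (b_1 g, \dots, b_m g) \]
for some $g \in G$ and some $b_1, \dots, b_m \in k$, not all zero. By
Lemma~\ref{lem.lc} this tuple also solves~\eqref{e.main}:
\[ b_1^i \, \sigma^{(i)}(g) = \dots = b_m^i \, \sigma^{(i)}(g) \, , \qquad
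   (b_1 \cdots b_m)^j \, \sigma^{(j)}(g^m) = 0 \, . \]
Since $e$ divides $i$ and $m$, both $g^i$ and $(g^m)^j$ are scalars. By
Lemma~\ref{lem.G} we may cancel $\sigma^{(i)}(g)$ and $\sigma^{(j)}(g^m)$.
The last equation now says that some $b_r$ is zero, and the others say that
all of them are. This contradiction proves Theorem~\ref{thm.div}. \qed

\subsection*{Refinements}

\begin{remark}
We used only that $e \mid i$ and $e \mid mj$. For $D = D_n$ and $m \ge 2$ these
two conditions are also necessary. Indeed, $P_1 \cdots P_s$ has order $e$ in
$G/k^*$. Put $x = \xi_1 \cdots \xi_s$. By Lemma~\ref{lem.G},
$(x, 0, \dots, 0)$ solves~\eqref{e.main} if $e \nmid i$, and $(x, \dots, x)$
solves it if $e \nmid mj$.
\end{remark}

\begin{remark}
The argument applies equally to the systems
\[ \sigma^{(i)}(x_1^u) = \dots = \sigma^{(i)}(x_m^u) \, , \qquad
   \sigma^{(j)}(\Psi(x_1, \dots, x_m)) = 0 \]
of~\cite[Theorem 4.4]{ry}, where $\Psi$ is a homogeneous noncommutative
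polynomial of degree $d$, and $e$ divides $iu$ and $jd$. The leading
coefficient of a nontrivial solution gives $b_1^{iu} = \dots = b_m^{iu} \ne 0$
and $\Psi(b_1, \dots, b_m) = 0$. So there is no such solution unless $\Psi$
vanishes at some $m$-tuple of $(iu)$th roots of unity. (In the arXiv version
of~\cite{ry}, $ij$ is printed in place of $iu$ in this condition.)
\end{remark}

\begin{remark}
Beyond $\Char(k) \nmid n$, the assumption on the characteristic was needed only
for the binomial coefficients in Lemma~\ref{lem.G}. For $i = n$ and $j = 1$,
those that occur in the proof are $1$ and $n$. Thus Corollary~\ref{cor}(b)
holds whenever $\Char(k) \nmid n$. If $\Char(k) \mid n$, the identity element
has norm $1$ and trace $0$.
\end{remark}

\section{Proof of Theorem~\ref{thm.field}}
\label{sect.field}

Let $x_1, \dots, x_n$ be the conjugates of $\theta$. They are algebraically
independent over $k$, and $a_1, \dots, a_n$ are symmetric polynomials in them.
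Suppose $0 \ne y \in L_n$ satisfies $\tr(y^{m_1}) = \tr(y^{m_2}) = 0$. After
clearing denominators, $y = \varphi(\theta)$ for some
$\varphi \in k[a_1, \dots, a_n][T]$. Then
\[ f(x) = (\varphi(x_1), \dots, \varphi(x_n)) \]
is a nonzero polynomial map $k^n \to k^n$ which commutes with permutations of
the coordinates. If $\pi_m$ denotes the sum of the $m$th powers of the
coordinates, then $\pi_m(f) = \tr(y^m)$.

For $r = 1, 2$, let $A_r$ be an abelian group of order $n_r$ and exponent
$\sqf(n_r)$. Index the coordinates of $k^n$ by $A_1 \sqcup A_2$, and let
$H = A_1 \times A_2$ permute them, each factor translating its own block.
By (i), $|H| \ne 0$ in $k$, so $H$ is diagonal in suitable linear coordinates
$t_1, \dots, t_n$ on $k^n$. Expand $f = \sum_\alpha v_\alpha t^\alpha$ with
$v_\alpha \in k^n$. Every $h \in H$ multiplies each monomial $t^\alpha$ by a
scalar, so the identity $f(hx) = hf(x)$ shows that it multiplies $v_\alpha$ by
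the same scalar. Thus $v = \lc(f)$ satisfies $hv = \chi(h) v$ for some
character $\chi$ of $H$. Moreover, by Lemma~\ref{lem.lc},
\begin{equation} \label{e.power}
\pi_{m_1}(v) = \pi_{m_2}(v) = 0 \, .
\end{equation}

Suppose $\chi$ is nontrivial, say on $A_1$. Since $A_1$ fixes the second block
of $v$, that block is zero. The first block has the entries $a\chi(h)$,
$h \in A_1$, for some $a \ne 0$. By (ii) we can choose $m \in \{m_1, m_2\}$
divisible by the exponent of $A_1$. Then $\pi_m(v) = n_1 a^m \ne 0$, contrary
to~\eqref{e.power}.

So $\chi$ is trivial, and $v$ is constant on the two blocks, with values $a$ and
$b$, not both zero. Now~\eqref{e.power} reads $n_1 a^{m_r} + n_2 b^{m_r} = 0$
for $r = 1, 2$. Hence $ab \ne 0$, and $\rho = -n_2/n_1$ equals both
$(a/b)^{m_1}$ and $(a/b)^{m_2}$. It follows that
$\rho^{m_2} = (a/b)^{m_1 m_2} = \rho^{m_1}$, contrary to (i). \qed

\end{document}
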